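\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Proper Learning and Fast Rates, or How Much Convexity Is Needed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A learning rule is proper if it returns a member of the class with which it is compared. Lee, Bartlett, and Williamson (1998) asserted that, under squared loss and with bounded responses, no proper rule for a nonconvex class has worst-case excess risk of smaller order than $n^{-1/2}$. Mendelson and Williamson (2002) found a gap in the proof, and the published correction needs a stronger hypothesis. We prove the assertion for all bounded classes, as part of a threshold theorem. Every class has a critical level $B^*$, which is infinite exactly when the closure of the class is convex. If regression functions larger than $B^*$ are allowed, the slow rate applies to every proper rule. Below $B^*$ the Bernstein condition holds uniformly, with an explicit constant, so that the fast rates known for convex classes apply. The theorem also covers logistic loss. For Donsker classes we determine the coefficient of $n^{-1/2}$ up to constants. At a fixed distribution the picture is different: every analytic class can be learned properly at rate $1/n$, whereas a single rectified linear unit admits no fixed rate faster than $n^{-1/2}$.

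\textit{AMS 2020 Subject Classifications}: Primary 68Q32, 62C20; secondary 62G08, 41A65

\textit{Key words and phrases}: agnostic learning, proper learning, fast rates, Bernstein condition, empirical risk minimization, Chebyshev sets, individual rates, superefficiency
\end{abstract}

\section{Introduction}

Much work in statistical learning has been devoted to conditions under which the excess risk decreases faster than $n^{-1/2}$. For squared loss and a possibly misspecified class of regression functions, the best known condition is convexity of the class. Convexity implies that the second moment of the excess loss is bounded by a multiple of its mean. This Bernstein condition gives fast rates for empirical risk minimization (ERM); see Lee, Bartlett, and Williamson (1998), Bartlett and Mendelson (2006), and Koltchinskii (2006). Without convexity, fast rates remain available to rules that may leave the class (Rakhlin, Sridharan, and Tsybakov (2017), Mendelson (2019)). Often, however, one wants a fitted member of the model, that is, a \emph{proper} rule.

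Lee, Bartlett, and Williamson (1998) asserted that convexity is then necessary: if the closure of the class is not convex, a proper rule needs of the order of $\varepsilon^{-2}\log(1/\alpha)$ observations to reach accuracy $\varepsilon$ with confidence $1-\alpha$. Mendelson and Williamson (2002) found a gap in the proof and left the validity of the assertion open. The correction in Lee, Bartlett, and Williamson (2008) establishes it under a stronger hypothesis. The natural route to such a bound passes through a regression function with two best approximations in the class. Hilbert space geometry supplies such a function for compact nonconvex classes, but the function it supplies need not be bounded.

Other work has examined the two sides of the problem separately. Mendelson and Williamson (2002) and Mendelson (2008b) obtain fast rates for regression functions that stay away from those with several best approximations. Mendelson (2008a) and Lecu\'e and Mendelson (2010) give lower bounds for ERM near the latter. The connection between multiple minimizers and the failure of conditions for fast rates is discussed further in Mehta and Williamson (2014) and van Erven et al.\ (2015). To our knowledge, these results do not determine when a given class, with a given bound on the responses, can be learned properly at a fast rate.

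In Section 2 we answer this question for every bounded class and for all values of the bound but one. There is a critical level $B^*$ above which no proper rule beats $n^{-1/2}$, and below which the Bernstein condition holds uniformly. The level is finite exactly when the closure of the class is nonconvex, which proves the assertion of Lee, Bartlett, and Williamson. No compactness is assumed. We also show that, above $B^*$, the coefficient of $n^{-1/2}$ is governed by the largest Gaussian width of a set of best approximations.

The main step is to push a regression function away from its best approximation without changing that approximation. This is a version of the ``sun'' property of Chebyshev sets (Asplund (1969), Vlasov (1973); see Bauschke et al.\ (2009) for Bregman distances). Its use for deriving the Bernstein condition goes back to Mendelson and Williamson (2002) and Mendelson (2008b). What we add is a convex program over mixtures that produces the displaced function with control of its supremum norm. This control makes the upper and lower thresholds coincide.

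The distributions in these lower bounds change with sample size. In Section 3 we turn to rates at a fixed distribution, in the sense of Antos and Lugosi (1998); see Hanneke and Moran (2026) and H{\o}gsgaard, Rebeschini, and Wegel (2026) for recent results on rules that need not be proper. For analytic classes we obtain the rate $1/n$ at every distribution, including the regression functions excluded by Mendelson and Williamson (2002) and Mendelson (2008b). We also show that this fails for a single rectified linear unit.

\section{Worst-Case Risk of Proper Rules}

Let $(\mathcal X,\mu)$ be a probability space, and let $F$ be a nonempty class of measurable functions from $\mathcal X$ to $[-1,1]$. The norm $\|\cdot\|$, the inner product $\langle\cdot,\cdot\rangle$, and the closure $\bar F$ refer to $L_2(\mu)$. The loss from predicting $u$ when the response is $y$ is
\[
\ell(u,y)=\psi(u)-yu,
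\]
where $\psi$ is twice continuously differentiable on $[-1,1]$, with $|\psi'|\le b$ and $0<\kappa\le\psi''\le\kappa'$. Up to terms not involving $u$, the choice $\psi(u)=u^2/2$ gives one half of squared loss, and $\psi(u)=\log\cosh u$ gives logistic loss for $y=\pm1$.

If $X$ has law $\mu$ and $t(x)=E(Y\mid X=x)$, the risk and the excess risk of $f$ are
\[
L_t(f)=\int(\psi(f)-tf)\,d\mu,\qquad \cE_t(f)=L_t(f)-\inf_{g\in F}L_t(g).
\]
We use these definitions for any bounded function $t$, and call $t$ the target. We also need the divergence
\[
D(f,g)=\int\big(\psi(f)-\psi(g)-\psi'(g)(f-g)\big)\,d\mu ,
\]
which lies between $\kappa\|f-g\|^2/2$ and $\kappa'\|f-g\|^2/2$.

For $0<B\le A$, let $\cP(A,B)$ be the set of laws of $(X,Y)$ with $X\sim\mu$, $|Y|\le A$, and $\|t\|_\infty\le B$. [For $B=A$ this is just a bound on the responses.] A proper rule maps $n$ independent observations to an element $\hat f$ of $F$. It may be randomized and may depend on $\mu$. The minimax risk of proper rules is
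\[
R_n(A,B)=\inf_{\hat f}\ \sup_{P\in\cP(A,B)}E_P\,\cE_t(\hat f).
\]
Call a target $t$ \emph{ambiguous} if
\[
\delta(t)=\lim_{\eta\downarrow0}\ \operatorname{diam}\{f\in F:\cE_t(f)\le\eta\}>0 .
\]
When $\bar F$ is compact, this means that $L_t$ has more than one minimizer in $\bar F$. The critical level is
\[
B^*=\inf\{\|t\|_\infty: t\text{ is ambiguous}\}\in[0,\infty].
\]

\begin{theorem}\label{main}
(i) If $\|t\|_\infty\le B<B^*$, then $L_t$ has a unique minimizer $f_t$ in $\bar F$, and
\begin{equation}\label{growth}
\cE_t(f)\ge\gamma\,D(f,f_t)\quad\text{for all }f\in\bar F,\qquad\text{where }\gamma=\frac{B^*-B}{B^*+b}.
\end{equation}
Here $\gamma=1$ if $B^*=\infty$.

(ii) If $B^*<B\le A$, there is a $c>0$ with the following property. For every $n$, every $\alpha\in(0,1/8]$, and every proper rule, there is a $P\in\cP(A,B)$ under which
\[
\cE_t(\hat f)\ge c\min\Big\{1,\sqrt{\log(1/\alpha)/n}\Big\}
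\]
with probability at least $\alpha$. In particular, $\inf_n n^{1/2}R_n(A,B)>0$.

(iii) $B^*=\infty$ if and only if $\bar F$ is convex. If the midpoint of two elements of $\bar F$ is at distance $\rho>0$ from $F$, then $B^*\le 4b\kappa'/(\kappa\rho^2)$.
\end{theorem}

Parts (ii) and (iii) give the assertion of Lee, Bartlett, and Williamson (1998). Under squared loss, any bound on the responses exceeding $4/\rho^2$ produces the slow rate, and it does so for the given design distribution $\mu$. Part (i) explains why this bound has to be allowed to depend on the class.

Since $\ell$ is Lipschitz in $u$ with constant $A+b$, relation (\ref{growth}) gives the Bernstein condition
\begin{equation}\label{bern}
E\big[\ell(f(X),Y)-\ell(f_t(X),Y)\big]^2\le\frac{2(A+b)^2}{\gamma\kappa}\,\cE_t(f).
\end{equation}
Hence, if any proper rule has worst-case risk $o(n^{-1/2})$ over $\cP(A,B')$, even along a subsequence, then (\ref{bern}) holds uniformly over $\cP(A,B)$ for every $B<B'$. In this sense the Bernstein condition is necessary for any improvement on the slow rate.

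To translate this into rates, we recall the standard bounds for ERM (Koltchinskii (2006), Massart and N\'ed\'elec (2006)).\footnote{In statements about ERM we assume that $F$ is pointwise separable and that ERM is a measurable rule minimizing the empirical risk to within $1/n$.} Suppose the logarithm of the $\varepsilon$-covering number of $F$ in $L_2(Q)$ is at most $C\varepsilon^{-p}$ for all $Q$ and all $\varepsilon\le 1$, where $0<p<2$. Then the expected excess risk of ERM is uniformly $O(n^{-1/2})$, and under (\ref{bern}) it is uniformly $O(n^{-2/(2+p)})$. If the entropy bound is $C\log(2/\varepsilon)$, the latter rate becomes $O(n^{-1}\log n)$. For these two kinds of classes, Theorem \ref{main} therefore yields
\[
R_n(A,B)\asymp n^{-1/2}\quad(B>B^*),\qquad
R_n(A,B)=O(n^{-2/(2+p)})\ \text{ or }\ O(n^{-1}\log n)\quad(B<B^*).
\]

\textbf{Proof of Theorem 2.1: }(i) Fix $\lambda>0$ with $B+\lambda(B+b)<B^*$. For a finitely supported probability measure $\nu$ on $F$, let $m(\nu)=\int f\,d\nu(f)$ and
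\[
\Psi(\nu)=\int L_t(f)\,d\nu(f)+\lambda L_t(m(\nu)).
\]
Choose $\nu_j$ with $\Psi(\nu_j)\le\inf\Psi+j^{-2}$, and write $m_j=m(\nu_j)$. By strong convexity of $\psi$,
\[
\inf\Psi\le\Psi\Big(\frac{\nu_i+\nu_j}{2}\Big)\le\frac{\Psi(\nu_i)+\Psi(\nu_j)}{2}-\frac{\lambda\kappa}{8}\|m_i-m_j\|^2 .
\]
Thus $m_j$ converges in $L_2(\mu)$ to some $m$ with $|m|\le1$. Put
\[
s_j=t+\lambda(t-\psi'(m_j)),\qquad s=t+\lambda(t-\psi'(m)).
\]
Then $s_j\to s$ in $L_2(\mu)$. Moreover $\|s\|_\infty\le B+\lambda(B+b)<B^*$, so $s$ is not ambiguous.

Let $f\in F$, and let $\nu$ be the mixture of $\nu_j$ and the point mass at $f$ with weights $1-1/j$ and $1/j$. Taylor's formula and $\|f-m_j\|\le2$ give
\[
-j^{-2}\le\Psi(\nu)-\Psi(\nu_j)\le\frac1j\Big[L_t(f)-\int L_t\,d\nu_j+\lambda\langle\psi'(m_j)-t,f-m_j\rangle\Big]+\frac{2\lambda\kappa'}{j^2}.
\]
The expression in brackets equals $L_{s_j}(f)-\int L_{s_j}\,d\nu_j$. Taking the infimum over $f$, and using $|L_{s_j}-L_s|\le\|s_j-s\|$ on $F$, we obtain
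\begin{equation}\label{conc}
\int\cE_s\,d\nu_j\le(1+2\lambda\kappa')/j+2\|s_j-s\|\to0 .
\end{equation}
Since $s$ is not ambiguous, the closures of the sets $\{f\in F:\cE_s(f)\le\eta\}$ shrink to a single point of $\bar F$ as $\eta\downarrow0$, and this point minimizes $L_s$. By (\ref{conc}), each of these sets has $\nu_j$-measure tending to one. The means $m_j$ therefore converge to that point. Consequently, $m$ belongs to $\bar F$ and minimizes $L_s$ over $\bar F$.

The risk is affine in the target, so $L_s=(1+\lambda)L_t-\lambda L_{\psi'(m)}$. For $f\in\bar F$ it follows that
\[
0\le L_s(f)-L_s(m)=(1+\lambda)\big(L_t(f)-L_t(m)\big)-\lambda D(f,m).
\]
Hence $m$ is the unique minimizer of $L_t$ in $\bar F$, and in particular does not depend on $\lambda$. This proves (\ref{growth}) with $\lambda/(1+\lambda)$ in place of $\gamma$. Now let $\lambda$ increase to $(B^*-B)/(B+b)$.

(ii) We use the usual two-point argument. Take an ambiguous $t$ and a number $B_1$ with $\|t\|_\infty<B_1<B$. Put $\delta=\delta(t)$, $\sigma^2=A^2-B_1^2$, and $\varepsilon_0=(B_1-\|t\|_\infty)/2$. Given $0<\varepsilon\le\varepsilon_0$, choose $f_+,f_-\in F$ with $\cE_t(f_\pm)\le\varepsilon\delta^2/16$ such that $v=f_+-f_-$ has norm at least $\delta/2$. The targets $t_\pm=t\pm\varepsilon v$ are bounded by $B_1$, and every $f\in F$ satisfies
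\begin{equation}\label{two}
\cE_{t_+}(f)+\cE_{t_-}(f)\ge 2L_t(f)-L_t(f_+)-L_t(f_-)+\varepsilon\|v\|^2\ge\varepsilon\delta^2/8 .
\end{equation}
Let $P_\pm$ have responses in $\{-A,A\}$ and targets $t_\pm$. Bounding the Kullback--Leibler divergence by the $\chi^2$-divergence, the Bretagnolle--Huber inequality (Tsybakov (2009), Lemma 2.6) gives
\begin{equation}\label{BH}
P_+^n(S)+P_-^n(S^c)\ge\frac12\exp\Big(-n\int\frac{(t_+-t_-)^2}{A^2-t_-^2}\,d\mu\Big)
\end{equation}
for every event $S$. The integral is at most $16\varepsilon^2/\sigma^2$. Take $S=\{\cE_{t_+}(\hat f)\ge\varepsilon\delta^2/16\}$. By (\ref{two}), under one of the two laws the excess risk is at least $\varepsilon\delta^2/16$ with probability at least $\frac14\exp(-16n\varepsilon^2/\sigma^2)$. It remains to choose
\[
\varepsilon=\min\Big\{\varepsilon_0,\ \frac\sigma4\sqrt{\log(1/(4\alpha))/n}\Big\}
\]
and to note that $\log(1/(4\alpha))\ge\frac13\log(1/\alpha)$.

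(iii) If $\bar F$ is convex, strong convexity of $L_t$ rules out ambiguity. Otherwise there are $f_1,f_2\in\bar F$ whose midpoint $m$ is at distance $\rho\in(0,1]$ from $F$. The asserted bound is trivial if $B^*\le b$. If $B^*>b$, apply (i) to $t=\psi'(m)$ with $B=b$. Since $\cE_t(f)=D(f,f_t)+\langle\psi'(f_t)-t,f-f_t\rangle$, we get
\[
\langle\psi'(f_t)-\psi'(m),f_t-f_i\rangle\le(1-\gamma)D(f_i,f_t)\le2\kappa'(1-\gamma)\qquad(i=1,2).
\]
The average of the left-hand sides is at least $\kappa\|f_t-m\|^2\ge\kappa\rho^2$. Thus $\gamma<1$, so that $B^*$ is finite, and the bound follows from $1-\gamma=2b/(B^*+b)$.\hfill$\blacksquare$

\medskip

The constant $\gamma$ depends on $\mu$ only through $B^*$, and it increases with $B^*$. The dichotomy therefore persists if the design distribution is unknown and arbitrary, the critical level then being the infimum of $B^*$ over all $\mu$.

The case $B=B^*$ cannot be assigned to either side. Take squared loss, let $\mu$ be uniform on two points, and let $F$ consist of the vectors $f_\theta=(\theta,\theta^2/2)$ with $|\theta|\le1/2$. Up to a constant,
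\[
4L_t(f_\theta)=\theta^4/4+(1-t_2)\theta^2-2t_1\theta .
\]
This function is strictly convex if $t_2\le1$, and it has two minimizers if $t_1=0$ and $t_2>1$. Hence $B^*=1$. We claim that $R_n(1,1)\asymp n^{-2/3}$. For the targets $(\pm\varepsilon,1)$ with $\varepsilon$ small, the two excess risks of any $f_\theta$ add up to at least $\frac38(2\varepsilon)^{4/3}$, and (\ref{BH}) with $\varepsilon\asymp n^{-1/2}$ gives the lower bound. For the upper bound, let $\hat t$ be the vector of mean responses at the two points (zero for an unobserved point). If $\hat\theta$ and $\theta_t$ minimize $L_{\hat t}$ and $L_t$, then
\[
c|\hat\theta-\theta_t|^4\le\cE_t(f_{\hat\theta})\le C|\hat t-t|\,|\hat\theta-\theta_t| ,
\]
so the excess risk is at most a multiple of $|\hat t-t|^{4/3}$.

Next we consider the size of the risk above the critical level. Suppose that $F$ is pointwise separable and $\mu$-Donsker. Then $\bar F$ is compact, and the centered Gaussian process $\mathbb G$ with covariance $\langle f,g\rangle$ has continuous paths on $\bar F$. Write $w(M)=E\sup_{f\in M}\mathbb G(f)$, let $M_t$ be the set of minimizers of $L_t$ in $\bar F$, and put
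\[
W(B)=\sup_{\|t\|_\infty\le B}w(M_t).
\]
Let $R_n^{\rm ERM}(A,B)$ denote the maximal expected excess risk of ERM over $\cP(A,B)$.

\begin{theorem}\label{width}
For such a class and for $0<B<A$,
\begin{align*}
(1-2^{-1/2})\sqrt{A^2-B^2}\;W(B-)&\le\liminf_{n\to\infty}n^{1/2}R_n(A,B)\\
&\le\limsup_{n\to\infty}n^{1/2}R_n^{\rm ERM}(A,B)\le4(A+b)\,W(B).
\end{align*}
\end{theorem}

The function $W$ is monotone, so the left limit $W(B-)$ equals $W(B)$ for all but countably many $B$. At such $B$, no proper rule improves on the leading term of ERM by more than a factor that does not depend on $F$ or $\mu$. A Gaussian process indexed by the minimizers already appears in the lower bound of Lecu\'e and Mendelson (2010), which concerns ERM only.

\textbf{Proof of Theorem 2.2: }For the lower bound, fix $t$ with $\|t\|_\infty<B$ and a finite set $M_0\subset M_t$. Let $v_1,\dots,v_d$ be an orthonormal basis of the span of $M_0$; these are bounded functions. For $h\in\mathbb R^d$ put
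\[
z(f)=(\langle f,v_i\rangle)_{i\le d},\qquad H(h)=\max_{g\in M_t}h\cdot z(g),\qquad t_h=t+n^{-1/2}\sum_ih_iv_i .
\]
The function $H$ is convex, Lipschitz, and positively homogeneous. Fix $K>0$. For large $n$, all $t_h$ with $|h|\le K$ are bounded by $B$. Let $g(f)$ be a point of $M_t$ nearest to $f$. Then, uniformly in $f\in F$ and $|h|\le K$,
\begin{equation}\label{loc}
n^{1/2}\cE_{t_h}(f)\ge n^{1/2}\cE_t(f)+H(h)-h\cdot z(f)\ge H(h)-h\cdot z(g(f))-o(1).
\end{equation}
The last step holds because, by compactness, $\cE_t$ is bounded away from zero outside every neighborhood of $M_t$.

Take responses in $\{-A,A\}$. The likelihood ratio of $t_h$ with respect to $t$ is $\Lambda_n(h)=\prod_{j\le n}(1+n^{-1/2}h\cdot S_j)$, where the bounded, centered vector $S_j$ has coordinates
\[
v_i(X_j)\,\frac{Y_j-t(X_j)}{A^2-t(X_j)^2}.
\]
Its covariance matrix $J$ satisfies $J\preceq\sigma^{-2}I$, where now $\sigma^2=A^2-B^2$. Let $\pi=N(0,\sigma^2I)$. Multiply (\ref{loc}) by $\Lambda_n(h)$, integrate with respect to $\pi$ over $|h|\le K$, and take expectations under $t$. This gives
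\begin{equation}\label{bayes}
n^{1/2}R_n(A,B)\ge\int_{|h|\le K}H\,d\pi-E\,H\Big(\int_{|h|\le K}h\,\Lambda_n(h)\,d\pi(h)\Big)-o(1).
\end{equation}
By the central limit theorem, $\Lambda_n(h)$ converges in distribution, as a continuous function on $|h|\le K$, to $\exp(h\cdot\Delta-h'Jh/2)$ with $\Delta\sim N(0,J)$. Since $E\Lambda_n(h)^2\le e^{K^2/\sigma^2}$, the expectation in (\ref{bayes}) converges as well.

Letting first $n$ and then $K$ tend to infinity, and using homogeneity, we find that the right-hand side of (\ref{bayes}) tends to $EH(h)-EH(\hat h)$. Here $h\sim\pi$, and $\hat h$ is its posterior mean in the Gaussian shift model with information $J$. The vector $\hat h$ is centered Gaussian with covariance $\sigma^2I-(\sigma^{-2}I+J)^{-1}\preceq\sigma^2I/2$. By convexity, $EH(\hat h)\le2^{-1/2}EH(h)$. Finally $EH(h)\ge\sigma w(M_0)$, and we take the supremum over $M_0$ and $t$.

For the upper bound, take any sequence of laws in $\cP(A,B)$, with targets $t_n$. Passing to a subsequence, we may assume that $t_n$ converges weakly in $L_2(\mu)$ to some $t$ with $\|t\|_\infty\le B$. Then $L_{t_n}\to L_t$ uniformly on the compact set $\bar F$. Fix $\rho>0$ and let $M^\rho=\{f\in F:\operatorname{dist}(f,M_t)<\rho\}$. There is an $\eta>0$ such that, for large $n$, every $f\in F$ with $\cE_{t_n}(f)\le\eta$ belongs to $M^\rho$.

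Let $\hat L$ be the empirical risk, and for $M\subset F$ let $U_n(M)$ be the oscillation of $\hat L-L_{t_n}$ over $M$. With independent random signs $e_j$, symmetrization and contraction give
\[
n^{1/2}E\,U_n(M)\le4(A+b)\,E\sup_{f\in M}n^{-1/2}\sum_{j\le n}e_jf(X_j)\longrightarrow4(A+b)\,w(M).
\]
The convergence follows from the multiplier central limit theorem (van der Vaart and Wellner (1996), Section 2.9), with uniform integrability supplied by the bounded differences inequality. The excess risk of ERM is at most $U_n(F)+1/n$, so by the same inequality it exceeds $\eta$ only with exponentially small probability. When it does not exceed $\eta$, it is at most $U_n(M^\rho)+1/n$. Since $w(M^\rho)\to w(M_t)\le W(B)$ as $\rho\downarrow0$, the result follows.\hfill$\blacksquare$

\section{Risk of Proper Rules at a Fixed Distribution}

The lower bounds of Section 2 come from alternatives at distance $n^{-1/2}$ from an ambiguous target. We now ask whether the slow rate also occurs when the distribution is held fixed. Convexity does not decide this question.

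Call a class $F=\{f_\theta:\theta\in[0,1]^d\}$ \emph{analytic} if the functions $\theta\mapsto\ell(f_\theta(x),y)$, for $x\in\mathcal X$ and $|y|\le A$, extend to uniformly bounded holomorphic functions on one complex neighborhood of the cube. Under squared or logistic loss this covers networks of any fixed architecture with bounded inputs, weights in a box, and an analytic activation such as the sigmoid or the softplus function.

\begin{theorem}\label{fixed}
(i) For every analytic class there is a proper rule such that
\[
\sup_n\ n\,E_P\,\cE_t(\hat f)<\infty
\]
for every distribution $P$ of $(X,Y)$ with $|Y|\le A$. The maximal expected excess risk of this rule over all such $P$ is $O(n^{-1/2}\log n)$.

(ii) Take squared loss, let $\mu$ be uniform on $[0,1]$, and let $f_\theta(x)=\max(x-\theta,0)$ for $\theta\in[0,1]$. For every proper rule and every positive sequence $a_n\to0$ there is a distribution with $|Y|\le2$ and with an infinitely differentiable target such that $E\,\cE_t(\hat f)\ge a_nn^{-1/2}$ for infinitely many $n$.
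\end{theorem}

Part (i) requires neither a unique minimizer nor a nonsingular Hessian, and it does not hold for ERM. To see the latter, take squared loss, let $\mu$ be uniform on two points, and let $Y$ be a fair sign independent of $X$. For an integer $k\ge2$ put
\[
f_\theta=\tfrac12(1+\theta^{2k})^{1/2}(\cos\theta,\sin\theta),\qquad|\theta|\le1 .
\]
The risk is $(1+\theta^{2k})/16$, so the exact empirical minimizer $\hat\theta$ tends to zero in probability. Its first-order condition shows that $n^{1/2}k\hat\theta^{2k-1}/8$ is asymptotically $N(0,1/8)$. Its expected excess risk is therefore at least of order $n^{-k/(2k-1)}$, and the exponent can be arbitrarily close to $1/2$. [The rate $n^{-2/3}$ appears in a related example of Watanabe (2010).]

\textbf{Proof of Theorem 3.1: }(i) Write $L(\theta)$ for the risk and $L_n(\theta)$ for the empirical risk. Both are analytic, and by Cauchy's estimates each of their derivatives obeys a fixed bound on the cube. For each $N$, the norm $\xi_N=\|L_n-L\|_{C^N}$ is dominated by a Sobolev norm of Hilbert type, in which the summands of $L_n$ are bounded. The variance formula in Hilbert space and the bounded differences inequality thus give, with $\tau_n=n^{-1/2}\log n$,
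\begin{equation}\label{xi}
E\xi_N^2\le C_N/n,\qquad P(\xi_N>\varepsilon\tau_n)=o(1/n)\quad\text{for every }\varepsilon>0,
\end{equation}
where $C_N$ does not depend on $P$.

The rule searches a countable list of systems of equations. A \emph{system} consists of three things: an open face of the cube, identified with $(0,1)^k$; a closed ball $Q$ in that face, with rational center $c$ and rational radius $\rho$; and $k$ polynomials with rational coefficients in the coordinates $u_1,\dots,u_k$ and in finitely many partial derivatives of an unspecified function on the face. Substituting a smooth function $\Lambda$ gives a map $G_\Lambda:Q\to\mathbb R^k$. Put
\[
q(\Lambda)=\max\Big\{\sup_Q\|I-G_\Lambda'\|,\ |G_\Lambda(c)|/\rho\Big\},
\]
where $G'_\Lambda$ is the Jacobian matrix and the norm is the operator norm. If $q(\Lambda)\le1/2$, then $u\mapsto u-G_\Lambda(u)$ is a contraction of $Q$ into itself, so $G_\Lambda$ has a unique zero $u(\Lambda)$ in $Q$. [Each vertex of the cube also counts as a system, with $q=0$ and $u(\Lambda)$ equal to the vertex.] For each system there are $C$ and $N$ such that
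\begin{equation}\label{lip}
|q(L_n)-q(L)|\le C\xi_N,\qquad|u(L_n)-u(L)|\le2\sup_Q|G_{L_n}-G_L|\le C\xi_N,
\end{equation}
the second relation holding whenever $q(L)$ and $q(L_n)$ are both at most $1/2$.

Enumerate the systems by $j=1,2,\dots$. The rule returns the parameter $u_j(L_n)$ for the first $j\le n$ such that
\begin{equation}\label{test}
q_j(L_n)\le1/3\qquad\text{and}\qquad L_n(u_j(L_n))\le\min L_n+\tau_n .
\end{equation}
If there is no such $j$, it returns a minimizer of $L_n$. Its excess risk is at most $\tau_n+2\xi_0$, which gives the uniform bound.

We claim that for each $P$ there is a system $j_0$ such that $q_{j_0}(L)\le1/4$ and $u_{j_0}(L)$ minimizes $L$. The argument follows the desingularization method of Wilkie (1996). Let $\theta^*$ be a minimizer, and restrict $L$ to the open face containing it, which we may assume is not a vertex. Let $\mathcal A$ be the $\mathbb Q$-algebra generated by the coordinates and by all partial derivatives of $L$ on this face. It is closed under differentiation. Let $\mathcal I$ be the set of its elements that vanish at $\theta^*$.

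Choose $g_1,\dots,g_r\in\mathcal I$ with linearly independent gradients at $\theta^*$ and with $r\ge0$ maximal. Near $\theta^*$ their common zero set is an analytic manifold $V$. After renumbering, $J=\det\partial(g_1,\dots,g_r)/\partial(u_1,\dots,u_r)$ is nonzero at $\theta^*$, and $u_{r+1},\dots,u_k$ are coordinates on $V$. For $h\in\mathcal I$ and $i>r$, the function
\[
h_i=\det\frac{\partial(g_1,\dots,g_r,h)}{\partial(u_1,\dots,u_r,u_i)}
\]
belongs to $\mathcal A$, and by maximality of $r$ it belongs to $\mathcal I$. On $V$ it equals $J\,\partial(h|_V)/\partial u_i$.

Suppose that some $h\in\mathcal I$ had a nonzero germ on $V$ at $\theta^*$. By analyticity its order of vanishing would be finite, and we could choose $h$ with the least such order. One of the $h_i$ would then have a nonzero germ of smaller order, a contradiction. Thus every element of $\mathcal I$ vanishes on $V$ near $\theta^*$. This applies to the first derivatives of $L$, so all points of $V$ near $\theta^*$ minimize $L$.

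Take such a point $u^*$ with $J(u^*)\ne0$ and with rational $u^*_{r+1},\dots,u^*_k$. It is a zero of $(g_1,\dots,g_r,u_{r+1}-u^*_{r+1},\dots,u_k-u^*_k)$, and the Jacobian matrix there is invertible. Multiplying by a rational matrix close to its inverse, we obtain a map $G_L$ with $\|I-G_L'\|\le1/4$ on a ball in the face with center $u^*$ and rational radius $2\rho$. Any rational $c$ with $|c-u^*|\le\rho/5$ then satisfies $|G_L(c)|\le\rho/4$. This proves the claim.

Now fix $P$, and choose $C$ and $N$ such that (\ref{lip}) holds for all $j\le j_0$. Consider the event $\xi_N\le\varepsilon\tau_n$, with $\varepsilon$ small and $n$ large. On this event the system $j_0$ satisfies (\ref{test}), so the rule selects some $j\le j_0$. By (\ref{lip}) and (\ref{test}), this $j$ satisfies $q_j(L)\le1/2$ and $L(u_j(L))\le\min L+O(\tau_n)$. Only finitely many nonrandom values $L(u_j(L))$ are involved. For large $n$, therefore, $u_j(L)$ is an exact minimizer of $L$. The gradient of $L$ along the face vanishes there, so the excess risk is at most a multiple of $|u_j(L_n)-u_j(L)|^2\le C^2\xi_N^2$. Off the event the excess risk is bounded, and (\ref{xi}) completes the proof of (i).

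(ii) For a smooth function $g$ supported in $[1/4,3/4]$ with $\|g''\|_\infty\le1/2$, take responses in $\{-2,2\}$ and the target $t(x)=1-x-g''(x)$. Integration by parts gives
\[
L_t(f_\theta)=\frac{(1-\theta)^3}{6}-\int_\theta^1t(x)(x-\theta)\,dx=g(\theta).
\]
Let $r_n(g)$ be the expected excess risk of the given rule. For fixed $n$ it is continuous in $g$ with respect to the $C^2$-norm.

We construct functions $g_j$ with $\|g_j''\|_\infty<1/2$, each attaining its minimum throughout a nondegenerate interval $I_j\subset[1/4,3/4]$. Start with $g_0=0$. Given $g_j$, choose a smooth $v$ supported in $I_j$, with $|v|\le1$, that equals $1$ on one subinterval and $-1$ on another. Put $\varepsilon_n=n^{-1/2}/\|v''\|_\infty$. For large $n$ both functions $g_j\pm\varepsilon_nv$ obey the strict bound on the second derivative, and each attains its minimum $\min g_j-\varepsilon_n$ on an interval. The two excess risks of any $f_\theta$ add up to at least $2\varepsilon_n$, and the exponent in (\ref{BH}) is at least $-16/7$. For one of the two signs, therefore,
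\[
r_n(g_j\pm\varepsilon_nv)\ge e^{-3}\varepsilon_n/4 .
\]
The right-hand side exceeds $2a_nn^{-1/2}$ for all large $n$. Choose such an $n=n_j$, larger than those chosen before, and let $g_{j+1}$ be the corresponding function.

By taking $n_j$ large we can make $\|g_{j+1}-g_j\|_{C^{j+2}}$ as small as we please. We require it to be below $2^{-j}$, and small enough that $r_{n_i}$ changes by less than $2^{-j}a_{n_i}n_i^{-1/2}$ for every $i<j$. Then $g_j$ converges, with all derivatives, to a function $g$ that satisfies $r_{n_j}(g)\ge a_{n_j}n_j^{-1/2}$ for every $j$.\hfill$\blacksquare$

\medskip

The rule in part (i) is of the same kind as Hodges' estimator (Le Cam (1953)): it imposes exact equations whenever the data do not contradict them. Heinrich and Kahn (2018) use a device of this kind for finite mixtures. The constant in part (i) depends on $P$, and by Theorem \ref{main}(ii) it cannot be bounded over $\cP(A,B)$ when $B>B^*$. We make no claim that the rule is useful in practice.

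\section{Conclusion}

We have shown that the worst-case behavior of proper learning is governed by one number, the infimum of the sizes of the ambiguous targets. Below this level a class satisfies the same type of inequality as a convex class, and above it every proper rule is subject to the rate $n^{-1/2}$. Convexity is the case in which the level is infinite, as Lee, Bartlett, and Williamson (1998) asserted. At a fixed distribution the slow rate disappears for all analytic classes, but it persists for a single rectified linear unit.

Two questions are not settled here. We have not determined which rates can occur at the critical level itself, where the example in Section 2 gives $n^{-2/3}$. Nor have we characterized all classes that can be learned properly at rate $1/n$ at every fixed distribution.

\section{References}

\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Antos, A. \& G. Lugosi (1998): Strong minimax lower bounds for learning. \emph{Machine Learning} 30, 31--56.

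Asplund, E. (1969): \v{C}eby\v{s}ev sets in Hilbert space. \emph{Transactions of the American Mathematical Society} 144, 235--240.

Bartlett, P.~L. \& S. Mendelson (2006): Empirical minimization. \emph{Probability Theory and Related Fields} 135, 311--334.

Bauschke, H.~H., Wang, X., Ye, J., \& X. Yuan (2009): Bregman distances and Chebyshev sets. \emph{Journal of Approximation Theory} 159, 3--25.

Hanneke, S. \& S. Moran (2026): A theory of universal agnostic learning. arXiv:2601.20961.

Heinrich, P. \& J. Kahn (2018): Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Annals of Statistics} 46, 2844--2870.

H{\o}gsgaard, M.~M., Rebeschini, P., \& T. Wegel (2026): Reconciling universal and uniform learning with $Q$-aggregation. arXiv:2609.05041.

Koltchinskii, V. (2006): Local Rademacher complexities and oracle inequalities in risk minimization. \emph{Annals of Statistics} 34, 2593--2656.

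Le Cam, L. (1953): On some asymptotic properties of maximum likelihood estimates and related Bayes' estimates. \emph{University of California Publications in Statistics} 1, 277--330.

Lecu\'e, G. \& S. Mendelson (2010): Sharper lower bounds on the performance of the empirical risk minimization algorithm. \emph{Bernoulli} 16, 605--613.

Lee, W.~S., Bartlett, P.~L., \& R.~C. Williamson (1998): The importance of convexity in learning with squared loss. \emph{IEEE Transactions on Information Theory} 44, 1974--1980.

Lee, W.~S., Bartlett, P.~L., \& R.~C. Williamson (2008): Correction to ``The importance of convexity in learning with squared loss''. \emph{IEEE Transactions on Information Theory} 54, 4395.

Massart, P. \& \'E. N\'ed\'elec (2006): Risk bounds for statistical learning. \emph{Annals of Statistics} 34, 2326--2366.

Mehta, N.~A. \& R.~C. Williamson (2014): From stochastic mixability to fast rates. \emph{Advances in Neural Information Processing Systems} 27.

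Mendelson, S. (2008a): Lower bounds for the empirical minimization algorithm. \emph{IEEE Transactions on Information Theory} 54, 3797--3803.

Mendelson, S. (2008b): Obtaining fast error rates in nonconvex situations. \emph{Journal of Complexity} 24, 380--397.

Mendelson, S. (2019): An unrestricted learning procedure. \emph{Journal of the ACM} 66(6). arXiv:1707.05342.

Mendelson, S. \& R.~C. Williamson (2002): Agnostic learning nonconvex function classes. In: \emph{Computational Learning Theory (COLT 2002)}, 1--13. Berlin: Springer.

Rakhlin, A., Sridharan, K., \& A.~B. Tsybakov (2017): Empirical entropy, minimax regret and minimax risk. \emph{Bernoulli} 23, 789--824.

Tsybakov, A.~B. (2009): \emph{Introduction to Nonparametric Estimation}. New York: Springer.

Van der Vaart, A.~W. \& J.~A. Wellner (1996): \emph{Weak Convergence and Empirical Processes}. New York: Springer.

Van Erven, T., Gr\"unwald, P.~D., Mehta, N.~A., Reid, M.~D., \& R.~C. Williamson (2015): Fast rates in statistical and online learning. \emph{Journal of Machine Learning Research} 16, 1793--1861.

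Vlasov, L.~P. (1973): Approximative properties of sets in normed linear spaces. \emph{Russian Mathematical Surveys} 28(6), 1--66.

Watanabe, S. (2010): Asymptotic learning curve and renormalizable condition in statistical learning theory. \emph{Journal of Physics: Conference Series} 233, 012014.

Wilkie, A.~J. (1996): Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{Journal of the American Mathematical Society} 9, 1051--1094.

\end{document}
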